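\documentclass[letterpaper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\TW}{F_{\mathrm{GUE}}}
\newcommand{\CT}{\operatorname{CT}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1} (#2).}

\begin{document}
\title{Tracy--Widom fluctuations of the $q$-Hahn PushTASEP\\ and of its beta limit}
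\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the position of the $n$-th particle at time $t$ in the $q$-Hahn PushTASEP with step initial data has GUE Tracy--Widom fluctuations as $\min(n,t)\to\infty$. This confirms a prediction of Corwin, Matveev, and Petrov. The result holds for all $0\le q<1$, $0<\mu<1$, $-1<\nu<\mu$ at which the transition probabilities are nonnegative, with no condition on the ratio $n/t$.

For the random recursion arising as $q\to1$ we prove the conjectured Laplace transform formula, in a corrected form, and the Tracy--Widom limit for all values of the parameters. The main tool is a representation of the exponent in the contour integrals through a Cauchy transform. It yields descent contours whose estimates do not depend on the parameters.
\end{abstract}

\section{Introduction}

Limit theorems for solvable growth models in the Kardar--Parisi--Zhang (KPZ) class are usually proven in two stages. An algebraic argument expresses the one-point distribution as a Fredholm determinant, and a steepest descent argument extracts the GUE Tracy--Widom law $\TW$ \cite{TW}. For the geometric PushTASEP, or equivalently geometric last passage percolation, the limit theorem goes back to \cite{Joh}. For $q$-deformed models the second stage often succeeds only on a part of the parameter space, because the contours have to descend and to avoid poles at the same time \cite{FV}, \cite{Vet15}, \cite{Vet22}.

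The $q$-Hahn PushTASEP of Corwin, Matveev, and Petrov \cite{CMP} depends on three parameters $(q,\mu,\nu)$, and at $\nu=0$ it becomes the geometric $q$-PushTASEP of \cite{MatP}. The main results of \cite{CMP} are a duality and a contour integral formula for the $k$-th $q$-moment, which is finite only if $\mu<q^k$. These moments do not determine the distribution, and three questions were left open there: a determinantal formula for the $q$-Laplace transform (Conjecture 3.11), the limit shape and Tracy--Widom fluctuations (end of Section 3), and a Laplace transform formula for the beta polymer-like limit $q\to1$ (Conjecture 4.7).

The first question was settled by Bufetov, Mucciconi, and Petrov \cite{BMP}. The beta model was related to spin Whittaker processes in \cite{MucP}, where it is also shown to degenerate to the log-gamma polymer; for the asymptotics of the latter see \cite{BCD}. At $\nu=0$, Vet\H{o} \cite{Vet22} proved the Tracy--Widom limit along rays $n/t=\mathrm{const}$ satisfying two technical conditions, Imamura, Mucciconi, and Sasamoto \cite{IMS} found a free fermion description, and Corwin and Hegde \cite{CH} estimated the lower tail. We are not aware of an earlier fluctuation theorem for $\nu\ne0$ or for the beta model.

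Here we answer the two remaining questions. Let
\begin{equation}\label{F}
F(z):=\frac{(\nu z;q)_\infty^{\,n-1}}{(z;q)_\infty^{\,n}}\,
\frac{(\mu/z;q)_\infty^{\,t}}{(\nu/z;q)_\infty^{\,t}},
\qquad P:=\log F,\qquad D:=z\frac{d}{dz}.
\end{equation}
Let $f$ be the minimum of $DP$ on $(\mu,1)$, attained at $r$, and let $\sigma^3=\frac12D^3P(r)$. We show (Theorem \ref{thm:TW}) that
\[
\operatorname{Prob}\bigl(-x_n(t)-n\le f+\sfs\,\sigma\bigr)\to\TW(\sfs)
\qquad\text{as }\min(n,t)\to\infty.
\]
There is no technical restriction on the parameters, and $n/t$ may tend to $0$ or to $\infty$. The $q=0$ system of \cite[Section 3.2.2]{CMP} is included. For the beta model we prove the conjectured formula (Theorem \ref{thm:betaLaplace}), show that its printed version needs a correction (Remark \ref{rmk:correction}), and obtain the Tracy--Widom limit in the same generality (Theorem \ref{thm:betaTW}).

We first match the particle position with the Schur measure whose symbol is $F$. This extends the matchings of \cite{Bor}, \cite{IMS}, and the use of formal power series to get around divergent moments comes from \cite{BCFV}. For $\nu>0$ the Schur measure is in general signed, and $DP$ has poles with residues of both signs on the same side of $r$. However, $P$ itself then maps the upper half-plane to itself. We use this to control the level curve of $|F(z)z^{-f}|$ through $r$, and place one contour on each side of it. The idea is inspired by Biane's analysis of free convolutions \cite{Bia} and its multiplicative version \cite{Zho}. Biane's curves appear in the edge analysis of the deformed GUE in \cite{Shc}, \cite{CP}. Our contour estimates have absolute constants, and this is what lets them survive the limit $q\to1$.

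All results concern one-point distributions for step initial data. We do not address convergence to the Airy$_2$ process or other initial data.

\subsection*{Outline}
Section \ref{sec:model} recalls the model and its moments. Section \ref{sec:det} derives the Fredholm determinants, and Section \ref{sec:TW} contains the asymptotic analysis. Section \ref{sec:beta} treats the beta limit. Standard facts on Schur measures and determinants are listed in Appendix \ref{app}. Throughout, $c,C$ are positive constants independent of $n,t$, and $\asymp$ denotes two-sided bounds with such constants.

\section{$q$-Hahn PushTASEP}\label{sec:model}

The particles $x_1>x_2>\dots$ on $\Z$ start from $x_i(0)=-i$ and jump to the left. Within a time step they are updated in the order $i=1,2,\dots$. Suppose that $x_{i-1}$ has jumped by $\ell$, and that $g$ was the number of holes between $x_{i-1}$ and $x_i$ before this jump. Then $x_i$ jumps by $L$ with probability $\mathbf P_{\ell,g}(L)=\sum_{p+m=L}W_{\ell,g}(p,m)$. Here $m\ge0$, $\max(0,\ell-g)\le p\le\ell$, and
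\begin{multline}\label{W}
W_{\ell,g}(p,m)=
\frac{(\mu;q)_\infty(\nu^2q^{g+p+m};q)_\infty}{(\mu\nu;q)_\infty(\nu q^p;q)_\infty}\,
\frac{(q;q)_\ell\,(q;q)_g\,(\nu q^g;q)_m}{(q;q)_p(q;q)_{\ell-p}(q;q)_{g-\ell+p}(q;q)_m}\\
\times\prod_{i=0}^{g-\ell+p-1}(q^p-\mu\nu q^i)\prod_{i=0}^{m-1}(\mu-\nu q^{p+i}).
\end{multline}
For the first particle one takes $\ell=0$, $g=\infty$. This is \cite[(3.2)]{CMP} with the symbols in base $q^{-1}$ rewritten in base $q$ and common factors canceled. In this form it also makes sense at $q=0$, with $0^0=1$.

\begin{definition}
The triple $(q,\mu,\nu)$ is \emph{admissible} if $0\le q<1$, $0<\mu<1$, $-1<\nu<\mu$, and all $\mathbf P_{\ell,g}(L)$ are nonnegative. (At $\nu=\mu$ no particle moves.)
\end{definition}

Nonnegativity holds if $\nu\le\sqrt q$, and also if $q=0$ and $\mu\ge\nu/(1-\nu+\nu^2)$ \cite[Proposition 3.1 and Section 3.2.2]{CMP}. Fix $n,t\ge1$ and set
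\[
H=H(n,t):=-x_n(t)-n\ge0,\qquad
\rho(z):=\frac{F(z)}{F(qz)}=\frac{(1-\nu z)^{n-1}}{(1-z)^n}\Bigl(\frac{qz-\nu}{qz-\mu}\Bigr)^t .
\]

\begin{theorem}[{\cite[Theorem 3.10]{CMP}}]\label{thm:moments}
If $0<\mu<q^k$ and $-1<\nu\le\min(\mu,\sqrt q)$, then
\begin{equation}\label{moments}
\E q^{-kH}=(-1)^kq^{\binom k2}\oint\!\cdots\!\oint\prod_{A<B}\frac{z_A-z_B}{z_A-qz_B}\prod_{j=1}^k\rho(z_j)\frac{dz_j}{2\pi\ii z_j}.
\end{equation}
The $z_A$ contour encircles $1$ and the contours $qz_B$ for $B>A$, but not $0$, $\mu/q$, or $1/\nu$.
\end{theorem}

Call the list of the $nt$ pairs $(p,m)$ used by the first $n$ particles up to time $t$ a \emph{history}. Let $\pi_j(\mu,\nu)$ be the total weight of the histories with $H=j$. It is defined for complex $\mu,\nu$.

\begin{lemma}\label{lem:analytic}
The function $\pi_j$ is holomorphic in the bidisc $|\mu|,|\nu|<1$ and continuous in $q\in[0,1)$. For $|\mu|,|\nu|\le\varrho\le\varrho_0<1$ and $q\le q_0<1$ we have $|\pi_j|\le C(n,t,\varrho_0,q_0)\,(j+1)^{2nt}\varrho^{\,j}$. In particular, $\pi_j$ vanishes to order at least $j$ at the origin.
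\end{lemma}
\begin{proof}
The weights \eqref{W} are holomorphic. Their last two products are bounded by $(-1;q)_\infty$ and $\varrho^m(-1;q)_\infty$, and the other factors are bounded uniformly in $\ell,g,p,m$. Let $M$ be the sum of all the $m$'s in a history. Since $L\le\ell+m$, we have $H\le M$, and every $p$ and $m$ is at most $M$. So $|\pi_j|$ is at most a constant times $\sum_{M\ge j}(M+1)^{2nt}\varrho^M$.
\end{proof}

Thus all the $q$-moments exist as formal power series in $(\mu,\nu)$, and only finitely many values of $H$ contribute to each Taylor coefficient.

\section{From moments to Fredholm determinants}\label{sec:det}

\subsection{Matching with a Schur measure}

For $k,l\in\Z$ and $\max(|\mu|,|\nu|)<r_-<r_+<1$ define
\begin{equation}\label{K}
K(k,l):=\oint_{|z|=r_+}\frac{dz}{2\pi\ii z}\oint_{|w|=r_-}\frac{dw}{2\pi\ii w}\,\frac{F(z)}{F(w)}\frac{w^l}{z^k}\frac{1}{1-w/z}.
\end{equation}
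In this annulus $F(z)=\exp\sum_{k\ge1}(\mathsf x_kz^k-\mathsf y_kz^{-k})/k$, where
\begin{equation}\label{spec}
\mathsf x_k=\frac{n-(n-1)\nu^k}{1-q^k},\qquad \mathsf y_k=t\,\frac{\mu^k-\nu^k}{1-q^k}.
\end{equation}
Hence $K$ is the kernel of the possibly signed Schur measure with these power sums (Appendix \ref{app:schur}). For $q>0$ put $\Theta(y)=1/(-q^y;q)_\infty$ and $\mathsf w_S(m)=1/(1+q^{m-S})$. For $q=0$ put $\Theta(y)=\mathbf 1_{y\ge0}$ and $\mathsf w_S(m)=\mathbf 1_{m>S}$.

\begin{theorem}\label{thm:det}
For all admissible parameters and all $S\in\R$,
\begin{equation}\label{det}
\E\Theta(S-H)=\det(I-\mathsf w_SK)_{\ell^2(\Z)}.
\end{equation}
\end{theorem}

The proof uses a moment formula for Schur measures, which is a variant of those in \cite{BC}, \cite{Bor}. In it $\mathsf x_k,\mathsf y_k$ are indeterminates, $\langle\cdot\rangle$ is the formal Schur average, and $\mathbf e_k,\mathbf h_k$ are the elementary and complete symmetric functions. By $\CT$ we mean the constant term in $z_1,\dots,z_k$ after expanding in powers of $z_A/z_B$ for $A<B$.

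\begin{lemma}\label{lem:schur}
For $0<q<1$,
\begin{equation}\label{hk}
(q;q)_k\bigl\langle\mathbf h_k(q^{i-1-\lambda_i}\colon i\ge1)\bigr\rangle
=\CT\prod_{A<B}\frac{1-z_A/z_B}{1-q^{-1}z_A/z_B}\prod_{j=1}^k\frac{F(z_j)}{F(qz_j)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $0<\tau<1$. In the notation of Appendix \ref{app:schur}, the sum $\sum_m\tau^{-m}\tilde F_{m+j}F_{m+j'}$ is the constant term of $(\tau z)^jz^{-j'}F(z)/F(\tau z)$. Apply this along each cycle in the expansion of the determinant \eqref{okounkov}, and sum over the indices $j\ge0$. This gives
\[
\bigl\langle\mathbf e_k(\tau^{i-1-\lambda_i})\bigr\rangle
=\frac1{k!}\oint_{|z_j|=1}\det\Bigl[\frac1{1-\tau z_A/z_B}\Bigr]\prod_{j=1}^k\frac{F(z_j)}{F(\tau z_j)}\frac{dz_j}{2\pi\ii z_j}.
\]
The Cauchy determinant equals $\tau^{\binom k2}(1-\tau)^{-k}\prod_{A\ne B}\frac{1-z_A/z_B}{1-\tau z_A/z_B}$. By \cite[III.(1.4)]{Mac}, the sum of $\prod_{A<B}\frac{1-\tau z_B/z_A}{1-z_B/z_A}$ over all permutations of the variables is $(\tau;\tau)_k/(1-\tau)^k$. Therefore
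\begin{equation}\label{ek}
\bigl\langle\mathbf e_k(\tau^{i-1-\lambda_i})\bigr\rangle
=\frac{\tau^{\binom k2}}{(\tau;\tau)_k}\CT\prod_{A<B}\frac{1-z_A/z_B}{1-\tau z_A/z_B}\prod_{j=1}^k\frac{F(z_j)}{F(\tau z_j)}.
\end{equation}
Transposing $\lambda$ replaces $F(z)$ by $1/F(-z)$. After the substitution $z_j\mapsto-z_j/\tau$ we see that \eqref{ek} also holds with $\lambda'$ on the left and $F(z_j)/F(z_j/\tau)$ on the right.

The coefficient of every monomial in $\mathsf x,\mathsf y$ on either side is rational in $\tau$, so we may put $\tau=1/q$. The sets $\{i-1-\lambda'_i\}$ and $\{\lambda_i-i\}$ are complementary in $\Z$ \cite[I.(1.7)]{Mac}. Hence the power sum $\sum_i\tau^{j(i-1-\lambda_i')}$ continues to $-q^j\sum_iq^{j(i-1-\lambda_i)}$, and $\mathbf e_k(\tau^{i-1-\lambda_i'})$ continues to $(-q)^k\mathbf h_k(q^{i-1-\lambda_i})$. The prefactor in \eqref{ek} becomes $(-q)^k/(q;q)_k$.
\end{proof}

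\begin{proof}[Proof of Theorem \ref{thm:det}]
Let first $q>0$.

\step1{Moments}
Fix $k$. By Lemma \ref{lem:analytic}, both $\sum_jq^{-kj}\pi_j$ and the integral \eqref{moments} are holomorphic near $\mu=\nu=0$. They agree on an open subset of $\R^2$ in this neighborhood, hence in all of it. The integrand is $O(z_j^{-2})$ at infinity. So for small $\mu,\nu$ we can move the contours for $z_1,z_2,\dots$, in this order, through infinity to small circles around $0$ with $\max(|\mu|,|\nu|)<q|z_1|$ and $|z_A|<q|z_{A+1}|$. Each move changes the sign. The result is the right-hand side of \eqref{hk} under the specialization \eqref{spec}.

\step2{Taylor coefficients}
Under \eqref{spec} the Schur weight of $\lambda$ vanishes to order at least $|\lambda|$ at $\mu=\nu=0$. We claim that
\begin{equation}\label{formal}
\sum_{j\ge0}\frac{\pi_j}{(\zeta q^{-j};q)_\infty}=\Bigl\langle\prod_{i\ge1}\frac1{1-\zeta q^{i-1-\lambda_i}}\Bigr\rangle
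\end{equation}
as formal series in $(\mu,\nu)$. Each coefficient on either side is a finite sum of meromorphic functions of $\zeta$ which are regular at $0$. Since $1/(y;q)_\infty=\sum_ky^k/(q;q)_k$, Step 1 and Lemma \ref{lem:schur} show that their expansions in $\zeta$ coincide. This proves the claim. At $\zeta=-q^S$ the product in \eqref{formal} is $\prod_i(1-\mathsf w_S(\lambda_i-i+1))$. By \eqref{okounkov}, its average is the Fredholm series of $I-\mathsf w_SK$.

\step3{Analytic continuation}
At $\zeta=-q^S$ the left-hand side of \eqref{formal} converges locally uniformly in the bidisc, by Lemma \ref{lem:analytic}. So does the Fredholm series, by Hadamard's inequality. Indeed, $K(k,l)=O(r_+^{-k}r_-^l)$, and $\sum_m\mathsf w_S(m)(r_-/r_+)^m<\infty$ if we choose $r_-/r_+>q$. Thus \eqref{det} holds in the whole bidisc.

These bounds are uniform as $q\to0$, which gives the case $q=0$ for $S\notin\Z$. At $q=0$ both sides depend only on $\lfloor S\rfloor$.
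\end{proof}

\subsection{Mellin--Barnes form}

The next formula is \cite[Conjecture 3.11]{CMP}, established in \cite{BMP}. We include a short proof because in Section \ref{sec:beta} we need it for $\mu$ close to $1$, where the position of the $s$ contour matters.

\begin{proposition}\label{prop:MB}
Let the parameters be admissible, $q>0$, $\zeta<0$, and $0<\delta_0<\min(1,\log_q\mu)$. Then $\E\bigl[1/(\zeta q^{-H};q)_\infty\bigr]=\det(I+K_\zeta)$ on a small positively oriented circle around $1$, where
\[
K_\zeta(w,w')=\frac1{2\pi\ii}\int_{\delta_0+\ii\R}\frac{\pi}{\sin(-\pi s)}(-\zeta)^s\frac{F(w)}{F(q^sw)}\frac{ds}{q^sw-w'}.
\]
\end{proposition}
\begin{proof}
Fix $\varrho_1<q^{\delta_0}$ and $\varrho_2<1$. For a small enough circle, both sides are holomorphic in $|\mu|<\varrho_1$, $|\nu|<\varrho_2$, $\zeta\notin\R_{\ge0}$. So it suffices to compare, for each $M$, the Taylor coefficients in $(\mu,\nu)$ of degree at most $M$ when $-q^M<\zeta<0$.

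These coefficients of $F(w)/F(q^sw)$ are $O(q^{-M\Re s})$ for $\Re s\ge\delta_0$. Moving the line to the right, we find that $K_\zeta$ agrees up to degree $M$ with $\sum_{j\ge1}\zeta^j\rho(w)\cdots\rho(q^{j-1}w)/(q^jw-w')$. The coefficient of $\zeta^k$ in the determinant of the latter kernel is
\[
\sum_{\lambda=1^{m_1}2^{m_2}\cdots\,\vdash k}\frac1{m_1!\,m_2!\cdots}\oint\!\cdots\!\oint
\det\Bigl[\frac1{q^{\lambda_a}w_a-w_b}\Bigr]\prod_{a=1}^{\ell(\lambda)}\rho(w_a)\cdots\rho(q^{\lambda_a-1}w_a)\frac{dw_a}{2\pi\ii}.
\]
By \cite[Proposition 3.2.1]{BC}, for small $\mu$ this sum equals the nested integral \eqref{moments} divided by $(q;q)_k$. This matches the coefficient of $\zeta^k$ on the left-hand side.
\end{proof}

\section{Tracy--Widom asymptotics}\label{sec:TW}

\subsection{Limit theorem}

The function $DP$ from \eqref{F} tends to $+\infty$ at both ends of $(\mu,1)$. We will see in Section \ref{sub:lemma} that $D^3P>0$ at every zero of $D^2P$ in this interval. So there is exactly one such zero $r$, and we set
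\[
f:=DP(r)=\min_{\mu<z<1}DP(z),\qquad\sigma:=\bigl(\tfrac12D^3P(r)\bigr)^{1/3}.
\]

\begin{theorem}\label{thm:TW}
For every admissible $(q,\mu,\nu)$ and every $\sfs\in\R$,
\[
\lim_{\min(n,t)\to\infty}\operatorname{Prob}\Bigl(\frac{H(n,t)-f}{\sigma}\le\sfs\Bigr)=\TW(\sfs).
\]
\end{theorem}

\begin{remark}
Let $n=\lfloor\kappa t\rfloor$ with $\kappa>0$, and put $P_\kappa=\kappa\log\frac{(\nu z;q)_\infty}{(z;q)_\infty}+\log\frac{(\mu/z;q)_\infty}{(\nu/z;q)_\infty}$. By the same argument as for $P$, the function $DP_\kappa$ has a unique and nondegenerate minimum point $r_\kappa\in(\mu,1)$. Since $P=tP_\kappa+O(1)$ near $r_\kappa$, we get $f=t\,DP_\kappa(r_\kappa)+O(1)$ and $\sigma^3\sim\frac t2D^3P_\kappa(r_\kappa)$. So $H/t\to DP_\kappa(r_\kappa)$ in probability, with fluctuations of order $t^{1/3}$. This is the behavior predicted in \cite{CMP}.

The hypothesis $\min(n,t)\to\infty$ cannot be weakened to $n+t\to\infty$, since $H(1,t)$ is a random walk.
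\end{remark}

Define
\[
d:=\min\{1,\log(1/r),\log(r/\mu)\},\qquad G(u):=P(re^u)-P(r)-fu,\qquad u=x+\ii\phi.
\]
All zeros and poles of $F$ are real, so $G$ is holomorphic near $0$ and for $0<|\phi|<\pi$. Its real part is even in $\phi$ and is well defined on the cylinder $\mathbb C/2\pi\ii\Z$. The following lemma is the core of the proof.

\begin{lemma}\label{lem:main}
\mbox{}
\begin{enumerate}[\bf1.]
\item For $|u|\le cd$ we have $G(u)=\frac13\sigma^3u^3\bigl(1+O(|u|/d)\bigr)$.
\item Let $\nu\ge0$. There is an even $8$-Lipschitz function $\gamma$ on $[-\pi,\pi]$ with $\gamma(0)=0$ and $\gamma'(\phi)=O(|\phi|/d)$, such that $\Re G(\gamma(\phi)+\ii\phi)=0$ and
\begin{equation}\label{descent}
\Re G'(\gamma(\phi)+y+\ii\phi)\le-c\,\sigma^3\min(|\phi|,d)^2\qquad\text{for real }|y|\le|\phi|/8.
\end{equation}
\item Let $\nu<0$. There are even $C$-Lipschitz functions $x_\pm$ on $[-\pi,\pi]$ with $x_\pm(0)=0$, $\pm x_\pm(\phi)\ge c|\phi|$, and $x_\pm'(\phi)=\pm1+O(\phi)$ for $\phi>0$, such that $re^{x_-(\pi)}<1<re^{x_+(\pi)}$ and
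\[
\mp\Re G(x_\pm(\phi)+\ii\phi)\ge c\,\sigma^3|\phi|\min(|\phi|,d)^2.
\]
\item We have $(\sigma d)^3\ge c\min(n,t)$ and $\sigma^3d^2\ge c\sqrt{n+t}$.
\end{enumerate}
For $\nu\ge0$ the constants in parts 1 and 2 are absolute. The other constants depend only on $(q,\mu,\nu)$.
\end{lemma}

We prove the lemma in Section \ref{sub:lemma}, after deducing the theorem from it.

\subsection{Convergence of the determinant}\label{sub:conv}

Consider a sequence of admissible parameters and pairs $(n,t)$ along which $\sigma d\to\infty$. We assume that either $\nu\ge0$ throughout, or $(q,\mu,\nu)$ is fixed. Fix $\sfs$, on which the constants may now depend, and put $S=f+\sfs\sigma$. We study $\det(I-\mathsf wK)$ in two cases:
\begin{enumerate}[\bf({case} 1)]
\item $\mathsf w(m)=\mathbf 1_{m>S}$;
\item $\mathsf w=\mathsf w_S$, where $\nu\ge0$, $q=e^{-\eps}$, and both $\eps$ and $d/\eps$ stay bounded. Then $\sigma\eps\to\infty$.
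\end{enumerate}
Let $\varkappa(w)=\sum_{m\in\Z}\mathsf w(m)e^{-mw}$ for small $\Re w>0$. In the two cases we have, respectively,
\begin{equation}\label{kappa}
\varkappa(w)=\frac{e^{-(\lfloor S\rfloor+1)w}}{1-e^{-w}},\qquad
\varkappa(w)=\sum_{j\in\Z}\frac{(\pi/\eps)\,e^{-S(w+2\pi\ii j)}}{\sin\bigl(\pi(w+2\pi\ii j)/\eps\bigr)}.
\end{equation}
The second formula follows from Poisson summation. It shows that in case 2 the function $\varkappa$ is meromorphic on the cylinder, with simple poles at $k\eps$, $k\in\Z$, and residues $\zeta^k$, where $\zeta=-q^S$.

Substitute \eqref{K} into $\operatorname{tr}(\mathsf wK)^j$ and sum over the discrete variables. This gives $\det(I-\mathsf wK)=\det(I-\mathcal K)$, where
\begin{equation}\label{calK}
\mathcal K(u,u')=\frac1{2\pi\ii}\int\frac{F(re^u)}{F(re^v)}\,\frac{\varkappa(u-v)}{1-e^{v-u'}}\,dv.
\end{equation}
Here $u,u'$ belong to a vertical loop around the cylinder, and $v$ belongs to a vertical loop slightly to its left. All loops are graphs over $\phi\in[-\pi,\pi]$ oriented upwards.

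\medskip\noindent\textbf{Contours for $\nu<0$.}
We deform the loops, linearly in $x$, to $x=\max(x_+,1/\sigma)$ and $x=\min(x_-,-1/\sigma)$. The loops remain ordered. The poles of $F$ lie in $[\nu,0]\cup[1,\infty)$, and those of $1/F$ lie in $(-\infty,1/\nu]\cup[0,\mu]$. None is met, because $1/\sigma<d$ and $re^{x_-(\pi)}<1<re^{x_+(\pi)}$.

\medskip\noindent\textbf{Contours for $\nu\ge0$.}
Now all zeros and poles of $F$ lie in $[0,\mu]\cup[1,\infty)$. Let $\delta(\phi)=\max(|\phi|/8,1/\sigma)$. Move the $u$ loop to $x=\gamma+\delta$, and drag the $v$ loop along at a small constant horizontal distance. This crosses no singularity in any term of the Fredholm series. Then, for each fixed $u$, move the $v$ loop to $x=\gamma-\vartheta\delta$, where $\vartheta=\vartheta(u)\in[\frac12,1]$ is chosen measurably as follows.

In case 1 take $\vartheta=1$. In case 2 take $\vartheta=1$ if $\delta(\Im u)\le\eps/4$, and otherwise choose $\vartheta$ so that $(1+\vartheta)\delta(\Im u)$ is at distance at least $\eps/16$ from $\eps\Z$. As the loops are uniformly Lipschitz, $u-v$ then stays at distance at least $c/\sigma$ from the poles of $\varkappa$.

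\medskip
Denote by $\mathcal K^0$ the integral \eqref{calK} over the new $v$ loop. In case 1 we have $\mathcal K=\mathcal K^0$. In case 2 we collect residues, as in \cite{FV}, and get $\mathcal K=\mathcal K^0-R$ with
\begin{equation}\label{R}
R(u,u')=\sum_{1\le k<(1+\vartheta)\delta(\phi)/\eps}\frac{R_k(u)}{1-q^ke^{u-u'}},\qquad
R_k(u)=\zeta^k\rho(z)\cdots\rho(q^{k-1}z),
\end{equation}
where $\phi=\Im u$ and $z=re^u$.

\begin{proposition}\label{prop:conv}
In case 1 we have $\det(I-\mathsf wK)\to\TW(\sfs)$. The same holds in case 2 provided that
\begin{equation}\label{Rsmall}
\|R\|_{\mathrm{HS}}\to0\qquad\text{and}\qquad\int R(u,u)\,du\to0.
\end{equation}
Moreover, far enough in the sequence, the terms present in \eqref{R} satisfy
\begin{equation}\label{Rbound}
|R_k(u)|\le e^{-ck\eps\sigma^3d^2},\qquad|1-q^ke^{u-u'}|\ge c\,(\eps+\|\phi-\phi'\|),
\end{equation}
where $\phi'=\Im u'$ and $\|\cdot\|$ is the distance to $2\pi\Z$.
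\end{proposition}
\begin{proof}
Put $(U,U',V)=\sigma(u,u',v)$, and let $y,y',y''\in[-\pi\sigma,\pi\sigma]$ be their imaginary parts. In these variables the integrand of $\mathcal K^0$, including both Jacobians, is
\[
e^{G(u)-\sfs U}\cdot e^{-G(v)+\sfs V}\cdot\frac{e^{S(u-v)}\varkappa(u-v)}{\sigma}\cdot\frac1{\sigma(1-e^{v-u'})}.
\]
By Lemma \ref{lem:main} we have $\Re G(u)\le C-c|y|\min(|y|,\sigma d)^2$. For $\nu\ge0$ this comes from integrating \eqref{descent} horizontally, and for bounded $y$ from part 1. The same bound holds for $-\Re G(v)$ in terms of $y''$. Also $|\Re U|\le C(1+|y|)$ and $|\Re V|\le C(1+|y''|)$. Since $\sigma d\to\infty$, the first two factors are eventually bounded by $Ce^{-|y|}$ and $Ce^{-|y''|}$.

The third factor is bounded. Indeed, its modulus is $2\pi\ii$-periodic in $w=u-v$. For $|\Im w|\le\pi$, the terms $j\ne0$ in \eqref{kappa} contribute $O(1/\sigma)$, and for $j=0$ we use $|\sin\pi a|\ge2\operatorname{dist}(a,\Z)$. In case 1 the bound is immediate. Finally, the loops are Lipschitz and horizontally at least $1/\sigma$ apart. So the fourth factor is at most $C/(1+\sigma\|\Im(u'-v)\|)\le C(1+|y''|)/(1+|y'|)$. Altogether, the rescaled kernel $\mathcal K^0$ is bounded by $Ce^{-|y|}/(1+|y'|)$.

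For fixed $y$ we eventually have $\vartheta=1$. The rescaled loops converge to $\pm\max(a|y|,1)+\ii y$, where $a=\frac18$ for $\nu\ge0$ and $a=1$ for $\nu<0$, and their tangents converge almost everywhere. By part 1 of Lemma \ref{lem:main} and dominated convergence, the rescaled kernel (extended by zero) tends to
\[
T(U,U')=\frac1{2\pi\ii}\int\frac{e^{U^3/3-\sfs U-V^3/3+\sfs V}}{(U-V)(U'-V)}\,dV,
\]
both in $L^2(dy\,dy')$ and in $L^1$ on the diagonal. By Appendix \ref{app:det}, together with \eqref{Rsmall} in case 2, the determinants converge to $\det(I-T)$. Writing $e^{-\sfs(U-V)}/(U-V)=\int_\sfs^\infty e^{-x(U-V)}dx$ factors $T$ into two Hilbert--Schmidt operators. Their product in the opposite order is the Airy kernel on $L^2(\sfs,\infty)$, so $\det(I-T)=\TW(\sfs)$.

It remains to prove \eqref{Rbound}. Since $\sigma\eps\to\infty$, the sum \eqref{R} is empty unless $|\phi|>4\eps$, and then $\delta(\phi)=|\phi|/8$. So \eqref{descent} applies on the segment from $u-k\eps$ to $u$, and
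\[
\log|R_k(u)|=\Re\bigl(G(u)-G(u-k\eps)\bigr)-k\eps\sfs\sigma\le-k\eps\,(c\sigma^3d^2-|\sfs|\sigma).
\]
As $\sigma d\to\infty$, this gives the first bound. The second holds because $u-k\eps$ lies at horizontal distance at least $\eps$ from the Lipschitz loop containing $u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TW} modulo Lemma \ref{lem:main}]
By part 4 of the lemma, $\sigma\ge\sigma d\to\infty$. The function $\Theta$ is fixed and increases from $0$ to $1$, and $\TW$ is continuous. By Theorem \ref{thm:det} it is therefore enough to show that $\det(I-\mathsf w_SK)\to\TW(\sfs)$ for every $\sfs$.

For $q=0$ this is case 1 of Proposition \ref{prop:conv}. For $q>0$ and $\nu\ge0$ it is case 2. Here $\eps$ is fixed, so \eqref{Rsmall} follows from \eqref{Rbound} and $\sigma^3d^2\to\infty$.

For $q>0$ and $\nu<0$ the Schur measure \eqref{spec} is a probability measure (Appendix \ref{app:schur}). Case 1 then says that $(\lambda_1-f)/\sigma$ converges in distribution to $\TW$. Moreover, $\det(I-\mathsf w_SK)$ is the expectation of $\prod_i(1+q^{S-\lambda_i+i-1})^{-1}$. This product lies between $\Theta(S-\lambda_1)$ and $(1+q^{S-\lambda_1})^{-1}$, and the expectations of both bounds tend to $\TW(\sfs)$.
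\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}\label{sub:lemma}

Let $r$ be any zero of $D^2P$ in $(\mu,1)$, and write $z=re^u$. By symmetry we may assume $\phi\ge0$. In Steps 1--4 we take $\nu\ge0$.

\step1{A Cauchy transform}
The function $P$ is a sum of terms
\[
\log\frac{1-bz}{1-az}=\int_b^a\frac{z\,dy}{1-yz}\quad(0\le b\le a\le1),\qquad
\log\frac{z-a}{z-b}=\int_b^a\frac{dy}{y-z}\quad(0\le b\le a\le\mu).
\]
Each integrand is a real M\"obius function of $z$ with positive derivative and with a pole $\alpha\in(0,\mu]\cup[1,\infty)$. Its increment from $r$ to $z$ is thus a positive multiple of
\begin{equation}\label{mobius}
\frac{(z-r)(\alpha-r)}{r(\alpha-z)}=\frac2{\eta-\beta},\qquad\text{where}\quad\eta:=\coth\frac u2,\quad\beta:=\frac{\alpha+r}{\alpha-r}.
\end{equation}
Note that $1\le|\beta|\le\coth(d/2)\le3/d$. So $P(z)-P(r)=\int\frac{2}{\eta-\beta}\,\mathsf m(d\beta)$ for a positive measure $\mathsf m$ on this set. Since $\frac2{\eta-\beta}=u+\frac12\beta u^2+\dots$, the measure $\mathsf m$ has mass $f$, and $\int\beta\,\mathsf m(d\beta)=D^2P(r)=0$.

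Now use the identities $u=\int_{-1}^1\frac{d\beta}{\eta-\beta}$ and $\frac{\eta^2-1}{\eta-\beta}=\eta+\beta+\frac{\beta^2-1}{\eta-\beta}$. The polynomial terms in $(\eta^2-1)G$ cancel, and we obtain
\begin{equation}\label{cauchy}
G(u)=\sinh^2\frac u2\cdot Q(\eta),\qquad Q(\eta)=\int\frac{\mathsf n(d\beta)}{\eta-\beta},\qquad
\mathsf n=2(\beta^2-1)\,\mathsf m+f(1-\beta^2)\mathbf 1_{|\beta|<1}\,d\beta.
\end{equation}
The measure $\mathsf n$ is positive and is supported on $|\beta|\le3/d$. There $\frac1{\eta-\beta}=\frac u2(1+O(|u|/d))$ for $|u|\le d/3$. This proves part 1, with $\sigma^3=\frac38\mathsf n(\R)>0$.

\step2{Two inequalities}
The imaginary part of \eqref{mobius} is $\frac{(\alpha-r)^2|z|\sin\phi}{r|\alpha-z|^2}$. Since $\alpha>0$, it follows that for fixed $|z|$ the ratio $\Im P/\sin\phi$ is positive and decreasing in $\phi\in(0,\pi)$. Hence $\Re DP=\partial_\phi\Im P\le\cot\phi\,\Im P$. Using $G'=DP-f$, $\Im G=\Im P-f\phi$, and $\cot\phi\le1/\phi$, we get
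\begin{equation}\label{ineq1}
\Re G'\le\frac{\Im G}{\phi}\quad\text{for }0<\phi<\pi,\qquad\Re G'\le-f\quad\text{for }\frac\pi2\le\phi\le\pi.
\end{equation}
Next, positivity of $\mathsf n$ gives $Q\ne0$ and $|Q'(\eta)|\le|\Im Q|/|\Im\eta|$ for nonreal $\eta$. We have $|d\eta/du|=|\Im\eta|/\sin\phi$, and $|\eta|\le\cot(\phi/2)$ when $\phi\le\pi/2$. So \eqref{cauchy} implies
\begin{equation}\label{ineq2}
\Bigl|\frac{G'}G\Bigr|\le\cot\frac\phi2+\frac1{\sin\phi}\le\frac4\phi\qquad\text{for }0<\phi\le\frac\pi2.
\end{equation}

\step3{The level curve for $\phi\le\pi/2$}
By part 1 we can write $G=\frac13\sigma^3\tilde u^3$ in a disc of radius $cd$, where $\tilde u=u(1+O(|u|/d))$ is conformal and real on the real axis. The preimage of the imaginary $\tilde u$ axis is a graph $x=\gamma(\phi)$ over $|\phi|\le c_0d$, with $\gamma'=O(|\phi|/d)$ and an absolute $c_0>0$. On it $G=-\ii J(\phi)$, where $J(\phi)\ge\sigma^3\phi^3/6$ for $\phi\ge0$.

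As long as $J>0$, \eqref{ineq1} gives $\Re G'\le-J/\phi<0$. So the curve $\Re G=0$ continues as a graph by the implicit function theorem. Differentiating $G(\gamma+\ii\phi)=-\ii J$ yields
\[
\gamma'=\frac{\Im G'}{\Re G'},\qquad J'=-(1+\gamma'^2)\Re G'\ge\frac J\phi.
\]
Thus $J/\phi$ is nondecreasing, and $|\gamma'|\le4$ by \eqref{ineq2}. The curve therefore extends to $\phi=\pi/2$, and
\begin{equation}\label{J}
J(\phi)/\phi\ge c\,\sigma^3\min(\phi,d)^2.
\end{equation}
For $|y|\le\phi/8$, \eqref{ineq2} shows that $G(\gamma+y+\ii\phi)=-\ii Je^w$ with $|w|\le\frac12$. The imaginary part of this is at most $-Je^{-1/2}\cos\frac12\le-J/2$. Now \eqref{ineq1} and \eqref{J} give \eqref{descent}.

\step4{The level curve for $\phi\ge\pi/2$}
Since $\Im P\ge0$, we have $f\ge\frac2\pi J(\frac\pi2)\ge c\sigma^3d^2$. So \eqref{descent} follows from the second bound in \eqref{ineq1}. That bound also shows that $\Re G(\cdot+\ii\phi)$ has a unique zero $\gamma(\phi)$, which is smooth in $\phi$. At $x=0$ the number $\eta$ is imaginary, so $|\Re G|\le2f$. Hence $|\gamma|\le2$. Since $\Re z\le0$, we have
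\[
|\Im G'|\le|DP(z)|\le\int\frac{e^x(\alpha-r)^2}{\alpha^2+r^2e^{2x}}\,d\mathsf m\le fe^{|x|}.
\]
Therefore $|\gamma'|\le e^2<8$. This completes part 2.

\step5{Negative $\nu$}
Here we work with the derivative
\[
DP(z)=\sum_{j\ge0}\Bigl(\frac{nq^jz}{1-q^jz}+\frac{(n-1)|\nu|q^jz}{1+|\nu|q^jz}+\frac{t\mu q^j}{z-\mu q^j}+\frac{t|\nu|q^j}{z+|\nu|q^j}\Bigr).
\]
Let $a=\frac r{1+r}\in[\frac\mu{1+\mu},\frac12]$ and $\omega=\frac{e^u-1}{1-a+ae^u}=\frac{(1+r)(z-r)}{r(1+z)}$. Number the nonzero fractions in $DP$ by an index $i$. The increment of the $i$-th fraction from $r$ to $z$ has the form $c_i\omega/(1-b_i\omega)$. Here $1/b_i$ is the value of $\omega$ at its pole, so $|b_i|\le C/d$.

Fractions of the first two kinds are increasing and have poles outside $[-1,r]$, where $\omega>0$. Those of the last two kinds are decreasing and have poles in $(-1,r)$, where $\omega<0$. Thus $c_ib_i>0$ for all $i$. Since $\sum c_i=D^2P(r)=0$, we find
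\begin{equation}\label{Gneg}
G'(u)=\sum_ic_ib_i\frac{\omega^2}{1-b_i\omega},\qquad\sigma^3=\sum_ic_ib_i>0.
\end{equation}
This implies part 1.

For the contours we take the curve $|1-a+ae^u|=e^{ax}$, known from the Bethe roots of the periodic TASEP \cite{BL}. Its equation can be written as
\[
4a(1-a)\sin^2\frac\phi2=E(x):=(1-a+ae^x)^2e^{-x}-e^{(2a-1)x}.
\]
The function $e^xE'(x)=a^2e^{2x}+(1-2a)e^{2ax}-(1-a)^2$ is strictly increasing and vanishes at $0$. Also $E(0)=0$, $E''(0)=2a(1-a)$, and $E(\pm\infty)=+\infty$. So $\operatorname{sgn}(x)\sqrt{E(x)/(a(1-a))}$ is an analytic diffeomorphism of $\R$ with derivative $1$ at $0$. Define $x_\pm(\phi)$ as the preimages of $\pm2\sin(\phi/2)$. They have the stated regularity, uniformly in $a$. The point $z=-1$ satisfies $1-a+ae^u=0$, so it lies strictly between the two branches.

The derivative of $\log(1-a+ae^u)-au$ is $a(1-a)\omega$. Hence $\omega\,du$ is imaginary along the curve. Since $\omega\ne0$ for $\phi>0$, its sign is determined near $u=0$: we have $\omega\,du=\pm\ii|\omega||du|$ on the branch $x_\pm$. By \eqref{Gneg},
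\[
\mp\frac{d}{d\phi}\Re G=|\omega|\Im\omega\,\Bigl|\frac{du}{d\phi}\Bigr|\sum_i\frac{c_ib_i}{|1-b_i\omega|^2}\ge0.
\]
For $\phi\le\pi/2$ we have $|\omega|\asymp\Im\omega\asymp\phi$, so this is at least $c\sigma^3\min(\phi,d)^2$. Integrating in $\phi$ proves part 3.

\step6{The scales}
With $\chi(y)=y/(1-y)^2$, the equation $D^2P(r)=0$ reads
\[
\sum_{j\ge0}\bigl(n\chi(q^jr)-(n-1)\chi(\nu q^jr)\bigr)=t\sum_{j\ge0}\bigl(\chi(\mu q^j/r)-\chi(\nu q^j/r)\bigr).
\]
The function $\chi$ increases on $[0,1)$ and is negative on $(-\infty,0)$. So all the summands are nonnegative, and the two sides are comparable to $n/d_1^2$ and $t/d_2^2$, where $d_1=\log(1/r)$ and $d_2=\log(r/\mu)$. Since $d_1+d_2$ is constant, both sides are comparable to $n+t$. Hence $d^2\asymp\min(n,t)/(n+t)$.

Furthermore, $\sigma^3\ge c\,(n/d_1^3+t/d_2^3)\ge c\,(n+t)/d$. For $\nu<0$ this follows by keeping only the poles $1$ and $\mu$ in \eqref{Gneg}. For $\nu\ge0$ it follows from $2\sigma^3=\sum_kk^2(\mathsf x_kr^k+\mathsf y_kr^{-k})$, because $\mathsf x_k\ge n(1-\nu)$ and $\mathsf y_k\ge t(1-\nu/\mu)\mu^k$. These bounds give part 4.\qed

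\section{Beta limit}\label{sec:beta}

\subsection{The model}

Fix $0<\bar\mu<\bar\nu$ with $\bar\nu\ge\frac12$. The process $\tilde Z(n,t)$ of \cite[Lemma 4.3]{CMP} is defined as follows. We have $\tilde Z(n,0)=1$, and $1/\tilde Z(1,t)$ is a product of $t$ independent $\mathrm{Beta}(\bar\mu,\bar\nu-\bar\mu)$ variables. For $n>1$, let $Z_+>Z_-$ be the numbers $\tilde Z(n,t-1)$ and $\tilde Z(n-1,t)$ in decreasing order, and let $Z_0=\tilde Z(n-1,t-1)$. Then
\[
\tilde Z(n,t)=Z_-+(Z_+-Z_-)/Y,\qquad Y\sim\mathrm{Beta}(\bar\mu,b+k).
\]
Here $b=\bar\nu-\bar\mu$ if $Z_+=\tilde Z(n,t-1)$, and $b=\bar\nu$ otherwise. The integer $k\ge0$ is sampled with probability $(1-p)^{2\bar\nu-1}p^k(2\bar\nu-1)_k/k!$, where $p=(Z_--Z_0)/(Z_+-Z_0)$.

We use this process only through \cite[Theorem 4.4]{CMP}, which states that for fixed $n,t$,
\begin{equation}\label{scaling}
q^{-H(n,t)}\to\tilde Z(n,t)\ \text{ in distribution, when }\ q=e^{-\eps},\ \mu=q^{\bar\mu},\ \nu=q^{\bar\nu},\ \eps\searrow0.
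\end{equation}
Define
\[
\bar F(v):=\frac{\Gamma(v)^n}{\Gamma(v+\bar\nu)^{n-1}}\Bigl(\frac{\Gamma(\bar\nu-v)}{\Gamma(\bar\mu-v)}\Bigr)^t,
\]
and let $\bar F_q$ be the same expression with $\Gamma$ replaced by $\Gamma_q(v)=(1-q)^{1-v}(q;q)_\infty/(q^v;q)_\infty$. Then
\begin{equation}\label{FFbar}
F(q^v)=\mathrm{const}\cdot(1-q)^v\bar F_q(v),
\end{equation}
and $\bar F_q\to\bar F$ locally uniformly away from the poles. Also $1/(-(1-q)y;q)_\infty\to e^{-y}$ uniformly in $y\ge0$.

\subsection{Laplace transform}

\begin{theorem}\label{thm:betaLaplace}
Let $\Re\xi<0$ and $0<\delta_0<\min(1,\bar\mu)$. Then $\E e^{\xi\tilde Z(n,t)}=\det(I+\bar K_\xi)$ on a small positively oriented circle around $0$, where
\[
\bar K_\xi(v,v')=\frac1{2\pi\ii}\int_{\delta_0+\ii\R}\frac\pi{\sin(-\pi s)}(-\xi)^s\frac{\bar F(v)}{\bar F(v+s)}\frac{ds}{s+v-v'}.
\]
\end{theorem}
\begin{proof}
Let $\xi<0$, and apply Proposition \ref{prop:MB} with $\zeta=(1-q)\xi$. The expectation converges to $\E e^{\xi\tilde Z}$ by \eqref{scaling}. In the determinant put $w=q^v$. Without crossing singularities we can take $v$ on a circle around $0$ of any fixed radius less than $\min(\delta_0/2,\bar\mu-\delta_0)$. By \eqref{FFbar}, the kernel becomes $\bar K_\xi$ with $\bar F$ replaced by $\bar F_q$, and with $1/(s+v-v')$ replaced by the uniformly bounded factor $\eps/(1-q^{s+v-v'})$. So the integrand converges pointwise.

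To dominate it, note that for $a>0$ and real $y$,
\[
\Bigl|\frac{\Gamma_q(a)}{\Gamma_q(a+\ii y)}\Bigr|^2=\prod_{j\ge0}M(a+j),\qquad
M(a):=1+\frac{\sin^2(\eps y/2)}{\sinh^2(\eps a/2)}\le1+\frac{y^2}{a^2}.
\]
This product is at most $|\Gamma(a)/\Gamma(a+\ii y)|^2$. Since $M$ is nonincreasing, for $a<b$ we also have
\[
1\le\prod_{j\ge0}\frac{M(a+j)}{M(b+j)}\le\Bigl(1+\frac{y^2}{a^2}\Bigr)^{\lceil b-a\rceil}.
\]
Hence $|1/\bar F_q(v+s)|$ is bounded by a polynomial in $|s|$ times $e^{\pi|s|/2}$, uniformly as $q\to1$. The factor $1/\sin(\pi s)$ decays as $e^{-\pi|s|}$. So the kernels converge boundedly, and the determinants converge by Hadamard's inequality. By the same bound the limiting determinant is holomorphic in $\Re\xi<0$, as is the expectation.
\end{proof}

\begin{remark}\label{rmk:correction}
Conjecture 4.7 of \cite{CMP} is printed with $\sin(\pi s)$, which corresponds to the opposite orientation of the circle. It also has $\xi\in\mathbb C\setminus\R_{>0}$ and $\delta_0=\frac12$, and both of these must be changed. First, $\tilde Z(n,t)\ge\tilde Z(1,1)$ and the latter has a power tail, so the expectation does not exist for $\Re\xi>0$. Second, for $n=t=1$ the determinant equals
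\[
1+\frac{\Gamma(\bar\nu)}{\Gamma(\bar\mu)}\int_{\delta_0+\ii\R}\Gamma(-s)(-\xi)^s\frac{\Gamma(\bar\mu-s)}{\Gamma(\bar\nu-s)}\frac{ds}{2\pi\ii}.
\]
The integrand has a nonzero residue at $s=\bar\mu$, so the formula with $\delta_0=\frac12$ is false when $\bar\mu<\frac12$.
\end{remark}

\subsection{Fluctuations}

Let $\bar P=\log\bar F$ on $(0,\bar\mu)$, and let $\Psi$ be the digamma function. Then
\begin{equation}\label{Pbar}
\bar P''(v)=\bigl[n\Psi'(v)-(n-1)\Psi'(v+\bar\nu)\bigr]-t\bigl[\Psi'(\bar\mu-v)-\Psi'(\bar\nu-v)\bigr].
\end{equation}
Since $\Psi''$ is negative and increasing, $\bar P'''<0$. So $\bar P''$ decreases from $+\infty$ to $-\infty$ and has a unique zero $\theta$. Set $\bar f=-\bar P'(\theta)$ and $\bar\sigma=(-\frac12\bar P'''(\theta))^{1/3}$.

\begin{theorem}\label{thm:betaTW}
For all $0<\bar\mu<\bar\nu$ with $\bar\nu\ge\frac12$ and all $\sfs\in\R$,
\[
\lim_{\min(n,t)\to\infty}\operatorname{Prob}\Bigl(\frac{\log\tilde Z(n,t)-\bar f}{\bar\sigma}\le\sfs\Bigr)=\TW(\sfs).
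\]
\end{theorem}
\begin{proof}
Put $N=n+t$ and $\bar d=\min(\theta,\bar\mu-\theta)$.

\step1{Reduction to the particle system}
The two terms in \eqref{Pbar} are comparable to $n/v^2$ and $t/(\bar\mu-v)^2$, and $-\bar P'''\asymp n/v^3+t/(\bar\mu-v)^3$. As in Step 6 of Section \ref{sub:lemma}, this gives $(\bar\sigma\bar d)^3\ge c\min(n,t)$ and $\bar\sigma^3\bar d^{\,2}\ge c\sqrt N$. In particular $\bar\sigma\to\infty$, so it suffices to prove that for each $\sfs$,
\begin{equation}\label{goal}
\E\exp\bigl(-e^{-\bar f-\sfs\bar\sigma}\tilde Z(n,t)\bigr)\to\TW(\sfs).
\end{equation}
For fixed $n,t$, consider the scaling \eqref{scaling}. By \eqref{FFbar},
\[
\log_qr\to\theta,\qquad d/\eps\to\bar d,\qquad\eps\sigma\to\bar\sigma,\qquad q^f/(1-q)\to e^{-\bar f}.
\]
Hence $\E\Theta(f+\sfs\sigma-H)$ converges to the expectation in \eqref{goal}. Choose $\eps=\eps(n,t)\le N^{-2}$ so small that these two expectations differ by at most $1/N$, and that $d/(\eps\bar d)$ and $\eps\sigma/\bar\sigma$ lie in $[\frac12,2]$.

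The resulting sequence falls under case 2 of Section \ref{sub:conv}, with $\eps\sigma^3d^2\ge c\sqrt N$. By Theorem \ref{thm:det} and Proposition \ref{prop:conv}, it remains to check \eqref{Rsmall}. As we have no lower bound on $\eps$, the estimates must be uniform in it.

\step2{Small angles}
Let $\mathcal R(\phi)$ be the sum of $|R_k(u)|$ over the terms present in \eqref{R}. By \eqref{Rbound}, a set of angles $\phi$ contributes at most $C\eps^{-1}\int\mathcal R^2d\phi$ to $\|R\|^2_{\mathrm{HS}}$, and at most $C\eps^{-1}\int\mathcal R\,d\phi$ to the diagonal integral. For $|\phi|\le\eps N^2$ both contributions are $O(N^2e^{-c\sqrt N})$.

\step3{Large angles}
Let $|\phi|\ge\eps N^2$. Here the term $k=1$ is always present. On and between the loops we have $|z|\asymp1$, and both $|1-z|$ and $|qz-\mu|$ are at least $c|\phi|$. Therefore
\begin{equation}\label{rhofar}
\rho(z)=\frac1{1-z}\Bigl(1+\frac{(1-\nu)z}{1-z}\Bigr)^{n-1}\Bigl(1+\frac{\mu-\nu}{qz-\mu}\Bigr)^t=\frac{1+O(N\eps/|\phi|)}{1-z}.
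\end{equation}
At the point of the $u$ loop with $\phi=\eps N^2$ we have $|1-z|\le C\eps N^2$, and $|\zeta\rho(z)|\le e^{-c\sqrt N}$ by \eqref{Rbound}. So $\varsigma:=|\zeta|/\eps\le CN^2e^{-c\sqrt N}\to0$.

By \eqref{rhofar}, $|R_k(u)|\le(C\varsigma\eps/|\phi|)^k$. Thus the large angles contribute $O(\varsigma^2)$ to $\|R\|_{\mathrm{HS}}^2$, and their terms with $k\ge2$ contribute $O(\varsigma^2)$ to the diagonal integral. The term $k=1$ contributes
\[
\frac\zeta{1-q}\int\rho(z)\frac{dz}z=\frac\zeta{1-q}\Bigl(\int\frac{dz}{z(1-z)}+O(1/N)\Bigr).
\]
The path of integration avoids $[0,1]$ and has complex conjugate endpoints. The last integral is therefore the difference of the principal values of $\log\frac z{z-1}$ at two conjugate points, and its modulus is at most $2\pi$. So this contribution is $O(\varsigma)$, and \eqref{Rsmall} follows.
\end{proof}

\appendix
\section{Schur measures and Fredholm determinants}\label{app}

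\subsection{Schur measures}\label{app:schur}

Write the Schur functions $s_\lambda(\mathsf x)$, $s_\lambda(\mathsf y)$ as polynomials in the power sums $\mathsf x_k$, $\mathsf y_k$. For a function $\mathcal O$ on partitions set
\[
\langle\mathcal O\rangle=\exp\Bigl(-\sum_{k\ge1}\frac{\mathsf x_k\mathsf y_k}k\Bigr)\sum_\lambda\mathcal O(\lambda)s_\lambda(\mathsf x)s_\lambda(\mathsf y).
\]
Expand $F(z)=\exp\sum_k(\mathsf x_kz^k-\mathsf y_kz^{-k})/k$ as $\sum_mF_mz^m$, and $1/F(z)$ as $\sum_m\tilde F_mz^{-m}$. Okounkov's theorem \cite{Oko} states that for distinct integers $m_1,\dots,m_k$,
\begin{equation}\label{okounkov}
\bigl\langle\mathbf 1_{\{m_1,\dots,m_k\}\subset\{\lambda_i-i+1\colon i\ge1\}}\bigr\rangle=\det[K(m_a,m_b)]_{a,b=1}^k,\qquad K(m,m')=\sum_{j\ge0}F_{m+j}\tilde F_{m'+j}.
\end{equation}
This holds for formal series, and also numerically if $\mathsf x_k$ is bounded and $\mathsf y_k$ decays exponentially.

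For $\nu\le0$, both sequences \eqref{spec} have the form $\sum_i\alpha_i^k-\sum_i(-\beta_i)^k$ with summable $\alpha_i,\beta_i\ge0$. Schur functions are nonnegative on such specializations, so $\langle\cdot\rangle$ is then the expectation under a probability measure.

\subsection{Fredholm determinants}\label{app:det}

By $\det(I-T)$ we mean the series $\sum_k\frac{(-1)^k}{k!}\int\det[T(y_a,y_b)]\,dy_1\cdots dy_k$. On a contour the measure is $dz/2\pi\ii$. If $T$ is square integrable and its diagonal is integrable, this series equals $\det_2(I-T)\exp(-\int T(y,y)\,dy)$. The regularized determinant $\det_2$ is continuous in the Hilbert--Schmidt norm \cite[Chapter 9]{Sim}. So the determinants converge whenever the kernels converge in $L^2$ and their diagonal integrals converge.

\end{document}
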